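\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Et}{\mathbb E_2}
\newcommand{\Pt}{\mathbb P_2}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ops}{\mathrm{Ops}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

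\title{Local Operators of 4d $\mathcal N=2$ Gauge Theories\\ as a Factorization $\Et$-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu identified the endomorphisms of the unit in the category of equivariant coherent sheaves on the Braverman-Finkelberg-Nakajima space with the classical BRST complex of a 4d $\mathcal N=2$ gauge theory, as complexes of graded vector spaces. We prove that the two are equivalent as factorization $\Et$-algebras on the affine line, for every reductive group and every representation, superconformal or not. In particular, the self-Ext algebra of the unit, with its Yoneda product and the $\lambda$-bracket coming from the Beilinson-Drinfeld Grassmannian, is the BRST Poisson vertex algebra of Oh-Yagi and Butson. This confirms expectations of Niu and of Khan. The proof combines the formality of the little disks operad, for an even associator, with a degree count that leaves no room for quantum corrections.
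\end{abstract}

\tableofcontents

\section{Background}

To a complex reductive group $G$ and a finite-dimensional representation $V$ there corresponds a 4d $\mathcal N=2$ gauge theory with matter in $V\oplus V^*$. Its holomorphic-topological twist \cite{Kap} lives on $\mathbb R^2\times\C$, and the local operators of the twisted theory have two descriptions.

The first is geometric. Put $\CO=\C[\![t]\!]$ and $\CK=\C(\!(t)\!)$. The Braverman-Finkelberg-Nakajima (BFN) space $\mathcal R_{G,V}$ is the derived fibre product of $G(\CK)\times_{G(\CO)}V(\CO)$ and $V(\CO)$ over $V(\CK)$ \cite{BFN}. Equivariant coherent sheaves on it form a monoidal category under convolution, which models line operators \cite{CW19,CW23}. Local operators are the derived endomorphisms of the unit,
\begin{equation}\label{eqOps}
\Ops_{G,V}=\End_{\mathrm{Coh}(G(\CO)\backslash\mathcal R_{G,V})}(\one),
\end{equation}
graded by loop rotation. The second description is perturbative: it is the BRST reduction of a classical $\beta\gamma$-$bc$ system \cite{OY,But}. Its cohomology is a Poisson vertex algebra, which we denote by $\pi_0\CV_{G,V}$ as in \cite{Niu}. The following is known about the comparison.

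\begin{itemize}
\item Niu \cite[Theorems 4.13 and 4.14]{Niu} identified $\Ops_{G,V}$ with the BRST complex as a complex of graded vector spaces. He expected the Poisson vertex algebra structure to arise from the factorization structure of the category of line operators.

\item Butson \cite{But} gave $\Ops_{G,V}$ the structure of a factorization $\Et$-algebra. For superconformal theories he equipped it with a circle action, and identified the resulting quantization with chiral differential operators on $V/G$ \cite[Theorem 1.4.5]{But}. The superconformal hypothesis excludes the asymptotically free theories, among them all pure non-abelian gauge theories.

\item Khan \cite{Khan} recently computed the BRST cohomology for $\fg=\mathfrak{sl}_2$ and $V=0$. Through Niu's theorem this determines $\Ext^\bullet(\one,\one)$ as a graded vector space. He states as an expectation that this isomorphism can be upgraded to one of $(\Et,\text{chiral})$ algebras \cite[Section 1.2]{Khan}.
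\end{itemize}

We prove these expectations for all $G$ and $V$, at the level of chains. The BRST complex extends to a factorization algebra $\CV$ with values in Gerstenhaber algebras. It is built from the loop algebra of $\fg\ltimes V[-1]$ and Yang's $r$-matrix; at one point its bracket is dual to the classical cobracket of the cotangent Yangian of Abedin-Niu \cite{AN}. An even Drinfeld associator identifies Gerstenhaber algebras with $\Et$-algebras. We will show (Theorem \ref{ThmMain}) that under this identification there is an equivalence
\begin{equation}
\Ops\simeq\CV
\end{equation}
of unital factorization $\Et$-algebras on $\mathbb A^1$, equivariant for translations and loop rotation. Passing to cohomology, we obtain (Theorem \ref{ThmPVA}) an isomorphism of Poisson vertex algebras $\Ext^\bullet(\one,\one)\cong\pi_0\CV_{G,V}$. Physically, no operation on local operators receives a loop correction. This is a geometric counterpart of the vanishing theorems for Feynman integrals in \cite{BG,WW}, which we do not use.

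The difficulty is that $\Ops_{G,V}$ is a priori only a filtered deformation of the BRST complex. The closest finite-dimensional result is the Kontsevich-Duflo theorem for Lie pairs of Liao-Sti\'enon-Xu \cite{LSX}. There the comparison is twisted by a Todd class, which is built from traces on the normal space. Here the normal space is infinite-dimensional, and the comparison must also be compatible with collisions of points.

Our argument uses no traces. It follows the strategy of Tamarkin \cite{Tam98}: apply the formality of the operad, then prove rigidity by obstruction theory. We deform the theory to a free one by a coupling constant $u$. Inversion in the loop group reverses convolution, and for an even associator this gives an additional $\mathbb Z/2$-grading. A degree count then shows that the whole structure is determined modulo $u^2$, and that all higher coherences are automatic. The first-order term is found by bringing in one extra point of the line. To pass from the Lie algebra to the group we use de Rham descent, in the spirit of the formal localization of \cite{CPTVV}.

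Section \ref{2} sets up the geometric factorization algebra and its deformation. Section \ref{3} proves the rigidity statement and constructs $\CV$. Section \ref{4} compares the two. Section \ref{5} computes the $\lambda$-bracket and treats pure $\mathrm{PSL}(2)$ theory.

\section{The BFN Space over a Divisor}\label{2}

\subsection{Factorization Algebras}

We work over $\C$, and all categorical constructions are derived. We write $\Et$ for the little disks operad and $\Pt$ for the operad of Gerstenhaber algebras. All algebras are unital.

Let $S$ be a finitely generated $\C$-algebra, and let $D=(z_1,\dots,z_k)$ be a collection of $S$-points of the affine line with coordinate $t$. Put $f_D=\prod_i(t-z_i)$ and
\begin{equation}
\CO_D=\varprojlim_n S[t]/(f_D^n),\qquad \CK_D=\CO_D[f_D^{-1}]=\CO_D\oplus\CK_D^-,
\end{equation}
where $\CK_D^-\subset S[t,f_D^{-1}]$ consists of the functions vanishing at infinity. These depend only on the closed subset $|D|\subset\mathbb A^1_S$ defined by $f_D$. We abbreviate $G_D=G(\CO_D)$ and $\fg_D=\fg\otimes\CO_D$.

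\begin{Def}
A factorization $\Et$-algebra assigns to each $(S,D)$ an $\Et$-algebra $A_D$ over $S$, compatibly with base change and with affine transformations of $t$. Whenever $|D_1|,\dots,|D_k|$ are disjoint subsets of $|D|$, it has a structure map
\begin{equation}
A_{D_1}\otimes_S\cdots\otimes_SA_{D_k}\to A_D.
\end{equation}
These maps are coherently associative and symmetric, and are equivalences when the $|D_i|$ cover $|D|$. Factorization $\Pt$-algebras are defined in the same way.
\end{Def}

This is the unital notion, with equivariance for translations and loop rotation built in. The flat connection is encoded in the fact that $A_D$ depends only on $|D|$.

\subsection{Convolution}\label{Convolution}

Let $X_D=V(\CO_D)/G_D$. The quotient of the BFN space over $D$ by $G_D$ is the groupoid obtained as the fibre square of $X_D$ over $V(\CK_D)/G(\CK_D)$. Endomorphisms of a sheaf can be computed on the formal completion along a closed subspace containing its support; see \cite[Proposition 7.4.5]{GR14} and \cite[Section 4]{Niu}. We therefore replace $G(\CK_D)$ by its formal completion $\widehat G(\CK_D)$ along $G_D$, and put $Y_D=V(\CK_D)/\widehat G(\CK_D)$.

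All groupoids $Z=X\times_YX$ in this paper have the following shape. The stack $X$ is classical, with a flat affine atlas. The groupoid is an ind-object $Z=\varinjlim Z_m$, where $Z_m$ is affine over $X$ and $\CO(Z_m)$ is a connective perfect complex on $X$.

For $X_D\to Y_D$ this is seen as follows. The distributions on $\widehat G(\CK_D)/G_D$ are $U(\fg\otimes\CK_D)\otimes_{U(\fg_D)}S$. Those of total pole order at most $m$ form a $G_D$-stable subcoalgebra, which is free of finite rank over $S$ by the PBW theorem. Over the corresponding finite subscheme, $Z_m$ is the derived zero locus of a section of a bundle with fibre $V\otimes f_D^{-m}\CO_D/\CO_D$.

Let $\mathcal C(Z)$ be the filtered colimit of the categories $\mathrm{QCoh}(Z_m)$ under pushforward. As in \cite{CW23}, it is monoidal under $\mathcal F*\mathcal G=p_{13*}(p_{12}^*\mathcal F\otimes p_{23}^*\mathcal G)$, with unit $\one=\CO_X$. We put
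\begin{equation}
\Ops(X/Y)=\End(\one)=\varinjlim_m\End_{Z_m}(\CO_X).
\end{equation}
Composition and convolution make this an $\Et$-algebra. We use two standard facts. First, $\mathrm{QCoh}$ is lax symmetric monoidal on correspondences, and groupoids give algebras in correspondences \cite[Chapter 9]{GR17}. Second, taking endomorphisms of the unit is a lax symmetric monoidal functor from monoidal DG categories to $\Et$-algebras \cite[Sections 4.8.5 and 5.1.2]{HA}. They give the following mutually compatible structures.

\begin{enumerate}
\item[(E1)] There are maps of $\Et$-algebras given by pullback along $X'\to X$ when $Z$ acts on $X'$, by pushforward along a map of groupoids over $X$, and by external products.
\item[(E2)] If $Y$ maps to a stack $T$, then $\Ops(X/Y)$ is an $\Et$-algebra over the commutative algebra $R\Gamma(T,\CO)$.
\item[(E3)] Inversion in $Z$ reverses convolution. Thus $\Ops(X/Y)$ has an involution, and its $\Et$-structure is equivariant for the reflection of the plane which fixes the direction of composition and reverses that of convolution.
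\end{enumerate}

The bar resolution of $\CO_X$ over $\CO(Z_m)$ gives
\begin{equation}\label{eqCobar}
\Ops(X/Y)\simeq R\Gamma\big(X,\mathrm{Cobar}(\mathcal D)\big),\qquad \mathcal D=\varinjlim_m\CO(Z_m)^\vee .
\end{equation}
Locally on $X$, the cobar complex consists of flat modules in non-negative degrees. Hence $\Ops$ satisfies flat descent in $X$ and the K\"unneth formula, and commutes with base change of finite Tor-dimension. This covers all base changes in $S$, since every $(S,D)$ is pulled back from an affine space.

Put $\Ops_D=\Ops(X_D/Y_D)$. Suppose $|D_1|\subset|D|$. The groupoid over $X_D$ formed with the ring $\CO_D[f_{D_1}^{-1}]$ is pulled back from the groupoid of $D_1$, and maps to that of $D$. So (E1) gives a map $\Ops_{D_1}\to\Ops_D$. Together with external products, these maps make $\Ops$ a factorization $\Et$-algebra. This is the structure coming from the Beilinson-Drinfeld Grassmannian, and $\Ops_{\{0\}}$ is the complex \eqref{eqOps}.

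\subsection{Pairs and the Free Theory}

The weight for the scaling action on $V$ will be called \emph{flavor}, with $V^*$ of flavor $1$. Every map below preserves flavor. We may therefore add the flavor to the cohomological degree, leaving all Koszul signs as they are. From now on \emph{degree} refers to this sum. In this convention
\begin{equation}
\fh=\fg\ltimes V[-1]
\end{equation}
is a Lie superalgebra in degree $0$. Symmetric and exterior powers are taken in the super sense.

A \emph{pair} $(\fl,\fa)$ over a commutative $\C$-algebra $R$ is an extension of topological $R$-modules
\begin{equation}
0\to\fa\to\fl\to N\to0,
\end{equation}
where $\fa$ is a countable product of copies of $R$, and $N$ is free and discrete. Like $\fh$, it is the sum of an even gauge part $\fl_g$ of flavor $0$ and an odd matter part $\fl_m$ of flavor $-1$. We put $E=\fa^\vee\oplus N$, where $\fa^\vee$ is the continuous dual. The main example is
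\begin{equation}
(\fl_D,\fa_D)=(\fh\otimes\CK_D,\ \fh\otimes\CO_D).
\end{equation}

A \emph{morphism} $(\fl,\fa)\to(\fl',\fa')$ consists of a linear map $N\to N'$ and a continuous linear map $\fl'\times_{N'}N\to\fl$ over $N$. It induces a map $E\to E'$, its \emph{linear part}. It also takes a splitting of $\fl'$ to a splitting of $\fl$. If splittings of both pairs are given, the discrepancy between them is an element
\begin{equation}
\rho\in\Hom(N,\fa)=\Hom(N\otimes\fa^\vee,R),
\end{equation}
which we call the \emph{twist}. A morphism is determined by its two maps $N\to N'$, $\fa^\vee\to\fa'^\vee$ and its twist, and these can be arbitrary.

To a pair we attach the stacks $X=\mathbb B\fa_g\times\fa_m$ and $Y=\mathbb B\widehat\fl_g\times\fl_m$. Here the gauge parts are viewed as additive groups, the hat denotes completion along $\fa_g$, and the matter parts are viewed as affine spaces. We write $\Ops(\fl,\fa)=\Ops(X/Y)$. By (E1), this is a symmetric monoidal functor of the pair.

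Scaling $\fl$ gives a grading, the \emph{ghost number}, for which $\fa^\vee$ has weight $1$. The involution (E3) gives a $\mathbb Z/2$-grading, the \emph{parity}, which plays no role in Koszul signs. We say that a class has \emph{type} $(p,q)$ if
\begin{equation}
\text{degree}=p+q,\qquad \text{ghost number}=q-p,\qquad \text{parity}\equiv p \pmod 2.
\end{equation}

\begin{Lem}\label{LemFree}
We have $H^*\Ops(\fl,\fa)=\Sym_R(E[-1])$, with $N$ of type $(1,0)$ and $\fa^\vee$ of type $(0,1)$.
\end{Lem}

\begin{proof}
A splitting gives $\Ops(\fl,\fa)\simeq\Ops(\fa,\fa)\otimes\Ops(N,0)$. The first factor is $R\Gamma(X,\CO)$, with cohomology $\Sym(\fa^\vee[-1])$, and inversion acts trivially on it. The second is the cobar complex of $\Sym N$, with cohomology $\Sym(N[-1])$, and inversion acts on $N$ by $-1$. The two summands of $H^1$ are separated by their types, and $N$ is detected by restriction to the origin of $X$. So the identification does not depend on the splitting.
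\end{proof}

\subsection{The Coupling Constant}

Let $I\subset\CO(G)$ be the ideal of the identity, and put $G^u=\mathrm{Spec}\,\CO(G)[u][I/u]$. This is a smooth affine group scheme over the $u$-line, with a homomorphism to $G$ which is an isomorphism for $u\neq0$. Its fibre at $u=0$ is the additive group $\fg$. We give $u$ ghost number $-1$, $\CO(G)$ ghost number $0$, and $V^*$ ghost number $1$. Using $G^u$ in place of $G$, we get a map $X^u_D\to Y^u_D$ over $S[u]$.

The group $G_D$ acts on $\widehat{G^u}(\CK_D)$ by conjugation, compatibly with the homomorphism $G^u(\CO_D)\to G_D$. We can thus form the group and the group stack
\begin{equation}
L=\big(G_D\ltimes\widehat{G^u}(\CK_D)\big)/G^u(\CO_D),\qquad H_D=G_D/G^u(\CO_D),
\end{equation}
where $G^u(\CO_D)$ is embedded antidiagonally in the first formula. The homomorphism $L\to H_D$ has kernel $\widehat{G^u}(\CK_D)$. So $H_D$ acts on $X^u_D\to Y_D^u$, and the quotient is
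\begin{equation}\label{eqBar}
X_D\times\mathbb A^1\longrightarrow V(\CK_D)/L.
\end{equation}
Over $u=1$, this quotient is $X_D\to Y_D$.

Let $\Lambda^n_D$ and $\Ops^n_D$ be the $u$-adic completions, in the graded sense, of
\begin{equation}
R\Gamma(H_D^n,\CO)\qquad\text{and}\qquad\Ops\big(H_D^n\times X^u_D\,/\,H_D^n\times Y^u_D\big).
\end{equation}
These are cosimplicial in $n$, and have factorization maps as in Section \ref{Convolution}. By (E2), $\Ops^n_D$ is an algebra over $\Lambda^n_D$. Tensor products of complete modules will always be completed.

We recall a fact about the Beilinson $t$-structure \cite[Theorem 5.4]{BMS}. Consider complete graded $\C[u]$-modules $M$ such that $H^*(M/u)$ is concentrated where the degree equals the ghost number. They form an ordinary category, equivalent to the category of chain complexes. The equivalence takes $M$ to $H^*(M/u)$ with its Bockstein differential, and respects tensor products.

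\begin{Lem}\label{LemCoupling}
\begin{enumerate}
\item[(a)] $\Lambda_D^n$ is the de Rham algebra $(\Omega^*(G_D^n/S)[u],u\,d)$, and $\Ops^n_D\simeq\Lambda^n_D\otimes\Ops^0_D$.
\item[(b)] $\Ops^n_D/u$ is the algebra of the pair $(\fg_D^n\oplus\fl_D,\ \fg_D^n\oplus\fa_D)$ over the ring $\CO(G_D^n)$. Modulo $u$, all cosimplicial and factorization maps come from base changes and morphisms of pairs. The coface map given by the action comes from $(x,l)\mapsto\mathrm{Ad}_g(x+l)$.
\item[(c)] The Bockstein of $\Ops^0_D$ restricts on $\fa_D^\vee$ to the Chevalley-Eilenberg differential of $\fa_D$.
\item[(d)] $\Ops_D\simeq\Tot(\Ops_D^\bullet|_{u=1})$ as factorization $\Et$-algebras.
\end{enumerate}
\end{Lem}

\begin{proof}
At $u=0$ the group $G^u$ is additive and acts trivially on $V$. The group stack $H_D$ becomes $G_D\ltimes\mathbb B\fg_D$, acting by conjugation and translation. This gives (b).

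Modulo $u^2$, the group law of $G^u$ is $x+y+\frac u2[x,y]$, and $x$ acts on $V$ and on $G$ through $1+ux$. So the Bockstein of $R\Gamma(X_D^u,\CO)$ is the Chevalley-Eilenberg differential of $\fa_D$. This algebra maps to $\Ops^0_D$ by (E1), which gives (c). In the same way, $H^*(\Lambda_D^n/u)=\Omega^*(G_D^n/S)$ with Bockstein the de Rham differential. The fact just recalled now identifies $\Lambda_D^n$. The second claim of (a) can be checked modulo $u$, where it follows from (b).

For (d), let $A$ be the algebra $\Ops$ of the map \eqref{eqBar}, so that $A|_{u=1}=\Ops_D$. In the complex \eqref{eqCobar} computing $A$, the ghost number is at most the flavor. Since $u$ lowers the ghost number, $A$ is $u$-complete. Now apply descent along the flat cover $X_D^u\to X_D\times\mathbb A^1$. As completion commutes with limits, we get $A\simeq\Tot(\Ops_D^\bullet)$. Setting $u=1$ is a filtered colimit over ghost numbers. It commutes with $\Tot$ because all terms lie in non-negative cohomological degrees. Every step is compatible with the factorization maps.
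\end{proof}

\section{The BRST Algebra $\CV$}\label{3}

\subsection{The BRST Complex}\label{BRST}

Let $C_D=\Sym_S(E_D[-1])$ be the Chevalley-Eilenberg complex of $\fa_D$ with coefficients in $\Sym(N_D[-1])$. Write $C=C_{\{0\}}$. This algebra is freely generated by four fields and their derivatives. The fields $c$ and $\gamma$ give the Taylor coefficients on $\fg\otimes\CO$ and $V\otimes\CO$. The fields $b$ and $\beta$ give the classes in $N$, with $\partial^mb_x=m!\,x\,t^{-m-1}$ for $x\in\fg$, and similarly for $\beta$. The cohomological degrees of $c,\gamma,b,\beta$ are $1,0,1,2$.

The differential of $C$ is the BRST differential. The pairing $\langle\,,\rangle$ between $\fh$ and $\fh^*$ defines constant $\lambda$-brackets of the four fields, which make $C$ a DG Poisson vertex algebra. Let $C^\rel\subset C$ consist of the $G$-invariant elements which do not involve the undifferentiated field $c$. By definition,
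\begin{equation}
\pi_0\CV_{G,V}=H^*(C^\rel).
\end{equation}
The usual BRST degree is recovered by subtracting $2$ for each $b$ or $\beta$, as in \cite{Niu}.

\subsection{Lie Brackets as Gerstenhaber Structures}\label{Brackets}

Fix a pair and a splitting. A $k$-vector field on $\Sym(E[-1])$ is a linear map from $\bigwedge^kE$ to $\Sym(E[-1])$, extended as a multiderivation. It has $k$ input legs and some output legs. We call an input in $\fa^\vee$, or an output in $N$, a \emph{vector leg}.

A polyvector field with exactly one vector leg and at least one input is the same as an alternating multilinear operation on $\fl$ which preserves $\fa$. The vector leg is the value of the operation, and the other legs are its arguments. The Schouten bracket contracts a vector leg of one factor with a non-vector leg of the other. On such polyvector fields it is therefore the commutator of vector fields on $\fl[1]$.

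In particular, a bilinear operation $\mu$ on $\fl$ preserving $\fa$ gives three polyvector fields:
\begin{equation}\label{eqComponents}
\begin{aligned}
&\text{a vector field, from } &&\fa\times\fa\to\fa\ \text{ and }\ \fa\times N\to N;\\
&\text{a bivector field, from } &&\fa\times N\to\fa\ \text{ and }\ N\times N\to N;\\
&\text{a trivector field, from } &&N\times N\to\fa.
\end{aligned}
\end{equation}
Their sum satisfies the Maurer-Cartan equation exactly when $\mu$ is a Lie bracket. Maurer-Cartan elements among polyvector fields define $\Pt$-algebras, and gauge transformations define equivalences between them \cite{Mel}. So a Lie bracket $\mu$ gives a $\Pt$-algebra $C(\fl,\fa,\mu)$. For $\mu=0$ we denote it by $F(\fl,\fa)$; it is $\Sym(E[-1])$ with zero differential and zero bracket.

An element $\rho\in\Hom(N,\fa)$ is a constant bivector field. Viewed as a vector field on $\fl[1]$, it generates the shear $1+\rho$. Hence the gauge transformation $\exp(\rho)$ identifies the $\Pt$-algebras defined by two splittings which differ by $\rho$. It is the identity on commutative algebras, and the homotopy between the two brackets is the biderivation $\rho$. This is Drinfeld's twisting of quasi-Lie bialgebras; see \cite{Saf}.

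A morphism of pairs which respects the Lie brackets therefore gives a map of $\Pt$-algebras. It is strict for compatible splittings, and in general it is a strict map composed with a twist. The same dictionary applies over a de Rham algebra $\Omega^*(M)$, with $d+\mu$ in place of $\mu$.

For $(\fl_D,\fa_D)$ we always use the splitting $\fh\otimes\CK_D^-$. This is a subalgebra, so the trivector field vanishes. Thus $C_D$ is a strict DG Gerstenhaber algebra. We write $C_D^u$ for $C_D[u]$ with differential and bracket both multiplied by $u$. It is complete in the graded sense, since each degree contains only finitely many ghost numbers.

\subsection{Rigidity}

In this subsection, all $\Pt$-algebras are graded by flavor, ghost number and parity. The bracket preserves flavor and ghost number, and changes parity. The variable $u$ has degree $0$, ghost number $-1$ and even parity. The algebras $C_D^u$ and $F(\fl,\fa)$ are of this kind, with generators of the types in Lemma \ref{LemFree}. We call a $\Pt$-algebra over $R$ \emph{admissible} if its cohomology is spanned by classes of types $(p,q)$ with $p,q\geq0$.

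The functor $\mathfrak n\mapsto\Sym(\mathfrak n[-1])$ is left adjoint to the forgetful functor from $\Pt$-algebras to DG Lie algebras, and it preserves quasi-isomorphisms. The algebra $F=F(\fl,\fa)$ is its value on the abelian Lie algebra $E$. Quillen's resolution of $E$ therefore gives a semi-free resolution of $F$, with generators
\begin{equation}
W_k=\textstyle\bigwedge^kE\ \text{ in degree }2-k,\qquad k\geq1.
\end{equation}
The differential of $W_k$ involves only $W_1,\dots,W_{k-1}$. The summand $\bigwedge^pN\otimes\bigwedge^q\fa^\vee$ of $W_k$ has ghost number $q-p$ and parity $p+k-1\equiv q+1$.

\begin{Lem}\label{LemCount}
Let $A_0'$ be admissible, and let $k\geq1$, $e\geq0$ and $j\leq1$. A map $W_k\to u^eH^*(A_0')$ of degree $j$, preserving ghost number and parity, vanishes unless $e=j$. In that case it has exactly one vector leg.
\end{Lem}

\begin{proof}
Take a nonzero component from $\bigwedge^pN\otimes\bigwedge^q\fa^\vee$ to classes of type $(p',q')$. Its number of vector legs is $m=q+p'$. Comparing degrees gives $p'+q'=2-p-q+j$, that is, $p+q'=j+2-m$. Comparing ghost numbers gives $q-p=q'-p'-e$. Hence
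\begin{equation}
e=(p+q')-m=j+2-2m.
\end{equation}
Comparing parities shows that $m$ is odd. Since $e\geq0$ and $j\leq1$, we must have $m=1$ and $e=j$.
\end{proof}

If $H^*(A_0)=\Sym(E[-1])$, we define a \emph{marking} of $A_0$ to be an equivalence $F\simeq A_0$ inducing the identity on $E$. Here $F$ is formed with a fixed splitting.

\begin{Prop}\label{PropRigid}
\begin{enumerate}
\item[(a)] If $A'_0$ is admissible, the space $\Map(F,A_0')$ is discrete. The assignment $(\fl,\fa)\mapsto F(\fl,\fa)$ is a fully faithful functor on pairs over $R$. If $H^*(A_0)=\Sym(E[-1])$, the markings of $A_0$ form a torsor under $\Hom(N,\fa)$.
\item[(b)] Let $A,A'$ be complete $\Pt$-algebras over $R[u]$, with $A/u\simeq F$ and $A'/u$ admissible. Then $\Map(A,A')$ is discrete and injects into $\Map(A/u,A'/u)$. A map modulo $u$ lifts if and only if it lifts modulo $u^2$.
\item[(c)] Given an equivalence $A/u\simeq F(\fl,\fa)$, the algebra $A/u^2$ is classified by a separately continuous alternating bilinear operation $\mu_A$ on $\fl$ preserving $\fa$. An isomorphism of pairs lifts to an equivalence $A\simeq A'$ if and only if it takes $\mu_A$ to $\mu_{A'}$. The operation $\mu_A$ is compatible with base change and tensor products, and its restriction to $\fa$ is dual to the Bockstein on $\fa^\vee$. For $A=C_D^u$ it is the Lie bracket of $\fl_D$.
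\end{enumerate}
\end{Prop}

\begin{proof}
(a) We construct maps out of the resolution of $F$ by induction on $k$. At stage $k$, the obstruction is a map $W_k\to H^*(A_0')$ of degree $1$. The choices form a torsor under the maps of degree $0$, and the higher homotopy groups are given by the maps of negative degree. Apply Lemma \ref{LemCount} with $e=0$. There are no obstructions and no higher homotopy groups. The only choices are maps from $N$, $\fa^\vee$ and $N\otimes\fa^\vee$ to classes of types $(1,0)$, $(0,1)$ and $(0,0)$ respectively.

For $A_0'=F(\fl',\fa')$, these choices are the linear part and the twist of a morphism of pairs, and they are realized by the maps of Section \ref{Brackets}. For $A_0'=A_0$, any map which is the identity on $E$ is an isomorphism on cohomology. This proves (a).

(b) We have $\Map(A,A')=\varprojlim_e\Map(A,A'/u^e)$. For $e\geq1$, the map $A'/u^{e+1}\to A'/u^e$ is a square-zero extension by $u^eA'/u$. The problem of lifting a map through it is governed by the complex of derivations from $F$ to $u^eA'/u$. The obstruction lies in $H^1$, the lifts form a torsor under $H^0$, and the higher homotopy groups are the negative cohomology groups.

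This complex has a complete filtration with graded pieces $\Hom(W_k,u^eA'/u)$. By Lemma \ref{LemCount}, its cohomology vanishes in degrees $j\leq0$ for every $e\geq1$, and also in degree $1$ for $e\geq2$. So every space of lifts is empty or contractible, and it is nonempty for $e\geq2$.

(c) First-order deformations of $F$ are classified by $H^1$ of the complex of derivations from $F$ to $uF$. This complex has zero differential, because the differential and bracket of $F$ vanish. By Lemma \ref{LemCount}, $H^1$ consists of the polyvector fields \eqref{eqComponents}, which are the operations described in the statement.

The class of a deformation records the first-order terms of its differential and brackets on generators. This gives the compatibilities and the last two assertions. It also shows that $C(\fl,\fa,u\mu)/u^2$ has class $\mu$; this algebra is defined for every $\mu$, since the Jacobi identity is a condition of order $u^2$. By Section \ref{Brackets}, an isomorphism of pairs therefore acts on classes by transport of $\mu$. So it lifts modulo $u^2$ exactly when it takes $\mu_A$ to $\mu_{A'}$. By (b) it then lifts to all orders, and the lift is an equivalence by completeness.
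\end{proof}

\begin{Cor}\label{CorOrdinary}
Consider couples $(\Lambda,\Lambda\otimes A)$, where $\Lambda$ is a tensor product of algebras $\Lambda_D^n$, and $A$ is a complete $\Pt$-algebra over $S[u]$ with $A/u\simeq F(\fl,\fa)$ for some pair. A morphism consists of a map $\Lambda\to\Lambda'$ of commutative algebras and a $\Lambda$-linear map of $\Pt$-algebras. These couples form an ordinary category, closed under tensor products and base change. Two morphisms are equal if they agree modulo $u$.
\end{Cor}

\begin{proof}
By the fact recalled before Lemma \ref{LemCoupling}, maps $\Lambda\to\Lambda'$ form the set of maps of the underlying de Rham algebras. A $\Lambda$-linear map out of $\Lambda\otimes A$ is the same as a map $A\to\Lambda'\otimes A'$. The target is admissible modulo $u$, because $q$-forms have type $(0,q)$. Now apply Proposition \ref{PropRigid}(b).
\end{proof}

\subsection{The Factorization Structure}\label{Factorization}

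Besides base change and affine transformations of $t$, the algebras $\Lambda_D^n\otimes C^u_D$ are related by the following maps. Each respects the Lie brackets, and so is a map of $\Pt$-algebras by Section \ref{Brackets}.

\begin{itemize}
\item For $|D_1|\subset|D|$, the map $\fh\otimes\CO_D[f_{D_1}^{-1}]\to\fl_{D_1}$ defines a morphism of pairs. It has no twist, since $\CK^-_{D_1}\subset\CK_D^-$.

\item For $|D|=|D_1|\sqcup|D_2|$, we have $\fl_D=\fl_{D_1}\oplus\fl_{D_2}$. This isomorphism has a twist, because a polar part along $D_1$ has a nonzero Taylor expansion along $D_2$. For two points $z_1,z_2$, and fields $\varphi,\psi$ among $c,\gamma,b,\beta$, the twist is Yang's $r$-matrix:
\begin{equation}\label{eqYang}
\rho\big(\partial^m\varphi(z_1),\,\partial^{n}\psi(z_2)\big)=\partial_{z_1}^m\partial_{z_2}^{n}\frac{\langle\varphi,\psi\rangle}{z_1-z_2},
\end{equation}
up to an overall sign. It vanishes on two generators at the same point.

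\item The cosimplicial maps are those of the action of $G_D$ by gauge transformations. On a Lie algebra valued one-form $\theta$ this action is $\theta\mapsto g^{-1}\theta g+g^{-1}dg$. It preserves $d+\mu$ by the Maurer-Cartan equation.
\end{itemize}

Modulo $u$, these are the maps obtained by applying $F$ to the morphisms of pairs in Lemma \ref{LemCoupling}(b). In particular they satisfy the cosimplicial and factorization identities modulo $u$. By Corollary \ref{CorOrdinary}, they form a coherent diagram in a unique way.

\begin{Def}
The BRST factorization $\Pt$-algebra is obtained by setting $u=1$ and totalizing:
\begin{equation}
\CV_D=\Tot\big(\Omega^*(G_D^\bullet/S)\otimes_SC_D\big).
\end{equation}
\end{Def}

\begin{Lem}\label{LemRel}
There is an equivalence of $\Pt$-algebras $\CV_{\{0\}}\simeq C^\rel$, under which the projection $\CV_{\{0\}}\to C$ is the inclusion. This projection is injective on cohomology.
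\end{Lem}

\begin{proof}
The scheme $G(\CO)$ is the product of $G$ with a pro-affine space. So restriction to constant loops gives an equivalence $\CV_{\{0\}}\simeq\Tot(\Omega^*(G^\bullet)\otimes C)$. Constant gauge transformations preserve the splitting. Hence this cosimplicial $\Pt$-algebra is strict, and $C^\rel$ is the equalizer of its first two cofaces.

Let $M$ be the quotient of $C$ by the undifferentiated field $c$. It is a complex of algebraic $G$-modules, with $C=C^*(\fg,M)$ and $C^\rel=M^G$. Filter the totalization by the form degree plus the degree in $c$. In cosimplicial degree $n$, the $p$-th graded piece is $\CO(G^n)\otimes\bigwedge^p(\fg^*)^{\oplus(n+1)}\otimes M$. The cosimplicial $G$-module $n\mapsto(\fg^*)^{\oplus(n+1)}$ is contractible, so only $p=0$ contributes. This piece computes $R\Gamma(\mathbb BG,M)$, which is $M^G$ as $G$ is reductive. Finally, $C\to M\to M^G$ is a retraction of complexes onto $C^\rel$.
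\end{proof}

\section{Geometric Computation of the Algebra of Local Operators}\label{4}

In this section we compare $\Ops$ with $\CV$. We first convert $\Et$-algebras into $\Pt$-algebras. We then identify the geometric algebra modulo $u$, and next modulo $u^2$. Rigidity supplies the rest.

\subsection{Formality and the Reflection}

We use the formality of the little disks operad in the following form.

\begin{Thm}[Tamarkin \cite{Tam03}, Fresse \cite{Fre}]\label{ThmFormality}
A Drinfeld associator $\Phi$ determines an equivalence of unital Hopf operads between the chains on $\Et$ and their homology $\Pt$, inducing the identity on homology.
\end{Thm}

Thus $\Et$-algebras and $\Pt$-algebras in any symmetric monoidal DG category form equivalent symmetric monoidal categories. The equivalence is natural in the DG category. It changes neither the underlying complex nor the product on cohomology.

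The equivalence of Theorem \ref{ThmFormality} is induced by the map from parenthesized braids to chord diagrams which sends the crossing to $e^{t_{12}/2}$ and the associativity morphism to $\Phi(t_{12},t_{23})$. Reflection in the line containing the parenthesized configurations inverts the crossing and fixes the associativity morphism. We fix once and for all an \emph{even} associator, one with $\Phi(-x,-y)=\Phi(x,y)$; these exist by \cite[Proposition 5.4]{Dri}. The reflection then corresponds to $t_{ij}\mapsto-t_{ij}$, which acts on $\Pt$ by negating the bracket. (For equivariant formality in general, see \cite{BCH}.)

Consequently an $\Et$-algebra with an involution as in (E3) becomes a $\Pt$-algebra graded by parity, whose bracket changes parity. From now on we view $\Ops(\fl,\fa)$ and $\Ops^n_D$ as $\Pt$-algebras of this kind.

\subsection{The Free Theory}

\begin{Prop}\label{PropFree}
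There is an equivalence $\Ops(\fl,\fa)\simeq F(\fl,\fa)$ which is natural in the pair, and compatible with tensor products and base change. It is the identity on $\fa^\vee$, and a nonzero scalar on each of the two parts of $N$.
\end{Prop}

\begin{proof}
By Lemma \ref{LemFree} and Proposition \ref{PropRigid}(a), the markings of $\Ops(\fl,\fa)$ form a torsor under $\Hom(N,\fa)$. In particular the marking is unique if $N=0$ or $\fa=0$. A splitting $s$ writes $\Ops(\fl,\fa)$ as a tensor product of two such algebras, and so determines a marking $m(s)$.

A morphism of pairs which is compatible with splittings induces a tensor product of two maps, neither of which can have a twist. It therefore has no twist with respect to these markings. Every morphism is compatible with suitable splittings. So it remains to understand the function $\theta$ defined by
\begin{equation}
m(s+\rho)=m(s)+\theta(s,\rho).
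\end{equation}

Let $\nu\in N$ and $\xi\in\fa^\vee$ both belong to the gauge part, or both to the matter part. Together with $s$, they define a morphism from the pair $(R^2,R)$ of that kind to $(\fl,\fa)$. It takes the splittings $s$ and $s+\rho$ to the splittings $0$ and $\xi(\rho\nu)$. Hence
\begin{equation}
\theta(s,\rho)(\nu,\xi)=\vartheta\big(\xi(\rho\nu)\big)
\end{equation}
for a function $\vartheta:R\to R$ computed in the pair $(R^2,R)$. The left side is linear in $\xi$, so $\vartheta$ is multiplication by $\kappa=\vartheta(1)$. By base change, $\kappa\in\C$. We obtain two constants, one for each part. If both are nonzero, then rescaling the two parts of $N$ makes $\theta(s,\rho)=\rho$, which proves the proposition.

To see that $\kappa\neq0$, take the pair $(\C^2,\C)$. Then $X$ is $\mathbb B\mathbb G_a$ in the gauge case and $\mathbb A^1$ in the matter case. The groupoid is $Z=X\times P$, where $P$ is $\widehat{\mathbb G}_a$ or $0\times_{\mathbb A^1}0$ respectively. Let $y$ be the coordinate on $P$. A splitting identifies the two projections $Z\to X$. It makes $Z$ a commutative group over $X$, and so gives a symmetry for convolution. The shear by $\rho=1$ is a monoidal autoequivalence which carries the symmetry of $s$ to that of $s+1$.

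Suppose that $\kappa=0$. Then the shear acts on the $\Et$-algebra $\Ops(\C^2,\C)$ by a map homotopic to the identity. The subcategory generated by the graded twists of $\one$ is monoidally equivalent to the perfect graded modules over this algebra. On this subcategory the shear is therefore isomorphic to the identity as a monoidal functor, and the two symmetries agree.

Now let $\mathcal F$ be $\CO_X\otimes\C[y]/(y^2)$. Let $\mathcal G$, supported on the unit section, be the non-split two-dimensional representation of $\mathbb G_a$ in the gauge case, and the skyscraper at $0\in\mathbb A^1$ in the matter case. Both are cones of maps between shifted twists of $\one$. The convolutions $\mathcal F*\mathcal G$ and $\mathcal G*\mathcal F$ are the tensor products of $\mathcal F$ with the two pullbacks of $\mathcal G$ to $Z$. Passing from $s$ to $s+1$ changes the identification of the two projections by a translation by $y$. So the two symmetries differ by the automorphism
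\begin{equation}
1\pm y\otimes x\quad\text{of}\quad\mathcal F\otimes\mathcal G,
\end{equation}
where $x$ is the infinitesimal translation of $\mathcal G$. In the gauge case $x$ is a nonzero nilpotent endomorphism, and in the matter case it generates $\Ext^1_{\mathbb A^1}(\mathcal G,\mathcal G)$. In both cases $y\otimes x\neq0$, a contradiction.
\end{proof}

\subsection{The First Order}

By Lemma \ref{LemCoupling}(b) and Proposition \ref{PropFree}, we have $\Ops^0_D/u\simeq F(\fl_D,\fa_D)$. Proposition \ref{PropRigid}(c) then gives a bilinear operation $\mu_D$ on $\fl_D$.

\begin{Prop}\label{PropFirst}
The operation $\mu_D$ is the Lie bracket of $\fl_D=\fh\otimes\CK_D$.
\end{Prop}

\begin{proof}
Let $\delta_D$ be the difference between the two operations. It is compatible with base change, and it vanishes on $\fa_D\times\fa_D$ by Lemma \ref{LemCoupling}(c). If $|D|=|D_1|\sqcup|D_2|$, the factorization equivalence lifts the isomorphism $\fl_D=\fl_{D_1}\oplus\fl_{D_2}$. Hence $\delta_D=\delta_{D_1}\oplus\delta_{D_2}$.

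It suffices to treat the universal collection $D=(z_1,\dots,z_k)$. We add one more point. Put
\begin{equation}
S=\C[z_1,\dots,z_k,w],\qquad D'=(z_1,\dots,z_k,w),\qquad S^\circ=S[f_D(w)^{-1}].
\end{equation}
Take $x,y\in\fh\otimes S[t,f_D^{-1}]\subset\fl_{D'}$. Over $S^\circ$ we have $\fl_{D'}=\fl_D\oplus\fl_{\{w\}}$, and the second components of $x$ and $y$ lie in $\fa_{\{w\}}$. So the second component of $\delta_{D'}(x,y)$ is zero. In other words, $\delta_{D'}(x,y)$ is killed by the expansion map
\begin{equation}\label{eqExpand}
\CK_{D'}\to S^\circ(\!(t-w)\!).
\end{equation}

This map is injective. Indeed, $\CO_{D'}$ is the completion of $S[t]$ along a connected hypersurface. It is thus a regular Noetherian ring with connected spectrum, hence a domain. By Krull's intersection theorem it embeds in its $(t-w)$-adic completion $S[\![t-w]\!]$, and \eqref{eqExpand} is obtained from this embedding by localizing.

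Therefore $\delta_{D'}(x,y)=0$. Its first component over $S^\circ$ is $\delta_D(x,y)$, which must vanish as well. The ring $\C[z_1,\dots,z_k]$ embeds in $S^\circ$, and rational functions are dense in $\CK_D$. By separate continuity, $\delta_D=0$.
\end{proof}

\subsection{Conclusion}

\begin{Thm}\label{ThmMain}
Let $G$ be a reductive group and $V$ a finite-dimensional representation. Identify $\Et$-algebras with $\Pt$-algebras by an even Drinfeld associator. Then there is an equivalence
\begin{equation}
\Ops\simeq\CV
\end{equation}
of unital factorization $\Et$-algebras on $\mathbb A^1$, compatible with translations, loop rotation and flavor. In particular, the $\Et$-algebra $\Ops_{G,V}$ is equivalent to the DG Gerstenhaber algebra $C^\rel$.
\end{Thm}

\begin{proof}
Proposition \ref{PropFree} and Lemma \ref{LemCoupling}(b) give equivalences
\begin{equation}\label{eqModu}
\Ops^n_D/u\simeq(\Lambda^n_D\otimes C^u_D)/u.
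\end{equation}
They commute with all cosimplicial and factorization maps, since on both sides these maps are induced by the same morphisms of pairs.

For $n=0$, Propositions \ref{PropFirst} and \ref{PropRigid}(c) show that \eqref{eqModu} lifts uniquely to an equivalence $\Ops^0_D\simeq C_D^u$. Tensoring with $\Lambda_D^n$ and using Lemma \ref{LemCoupling}(a), we get equivalences
\begin{equation}
\Ops^n_D\simeq\Lambda^n_D\otimes C^u_D.
\end{equation}
These lift \eqref{eqModu}, because the equivalence of Proposition \ref{PropFree} is compatible with tensor products and base change.

Both diagrams take values in the ordinary category of Corollary \ref{CorOrdinary}, on which reduction modulo $u$ is faithful. So our equivalences commute with all structure maps, including base changes and affine transformations of $t$. There are no higher coherences to check. Now set $u=1$ and totalize. By Lemma \ref{LemCoupling}(d) this gives $\Ops\simeq\CV$. The last assertion follows from Lemma \ref{LemRel}.
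\end{proof}

\noindent\textbf{Remark.} Forgetting all algebraic structure recovers \cite[Theorems 4.13 and 4.14]{Niu}. The argument there identifies the formal neighborhood of the base point of the affine Grassmannian with its completed tangent space, equivariantly for $G(\CO)$. We have avoided this step, because for simple $G$ no such identification exists. The distributions on the formal neighborhood form the vacuum module at level zero, whose only $G(\CO)$-invariants are the multiples of the vacuum. On the other hand $\Sym(\fg\otimes\CK/\CO)$ contains the invariant Casimir element.

\vspace{10pt}
\noindent\textbf{Remark.} The bracket on $C^\rel$ is part of the answer. The Yoneda DG algebra of $\one$ is the associative algebra underlying this Gerstenhaber algebra, and the bracket can enter its higher products. We do not claim that it is quasi-isomorphic to $C^\rel$ with only its commutative product.

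\section{The Poisson Vertex Algebra and Pure $\mathrm{PSL}(2)$}\label{5}

\subsection{The $\lambda$-Bracket}

We recall how the operations of a Poisson vertex algebra arise from a factorization $\Et$-algebra or $\Pt$-algebra; compare the secondary products of \cite{OY,But}. Let $A$ be its value at the origin, and $A'$ its value on $D=(z,0)$ over $\C[z]$. Translation equivariance and the structure maps give two maps
\begin{equation}
\iota_1,\iota_2:A\otimes\C[z]\to A',
\end{equation}
which insert an operator at $z$ and at $0$. Both are equivalences modulo every power of $z$, since there the two points have the same support. The derivation $\partial$ of $H^*(A)$ is defined by $\iota_2^{-1}\iota_1=1+z\partial$ modulo $z^2$.

After inverting $z$, the two maps extend to a map of algebras $A\otimes A\to A'[z^{-1}]$. In a tensor product, the Gerstenhaber bracket between the two factors has a natural null-homotopy. It is unique up to homotopy, because the complex of unary operations of the operad is $\C$. Hence $[\iota_1(-),\iota_2(-)]$ lifts to the fibre of $A'\to A'[z^{-1}]$. Using $\iota_2$, we obtain a map
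\begin{equation}\label{eqSecondary}
A\otimes A\to\big(A'[z^{-1}]/A'\big)[-2]\simeq A\otimes z^{-1}\C[z^{-1}]\,[-2].
\end{equation}
On cohomology, write $x_{(n)}y$ for the coefficient of $z^{-n-1}$, and put $\{x_\lambda y\}=\sum_n\frac{\lambda^n}{n!}x_{(n)}y$.

These operations are preserved by maps of factorization algebras. By the uniqueness of the null-homotopy, they are also preserved by the equivalence of Theorem \ref{ThmFormality}. On $\Ext^\bullet(\one,\one)$ they are defined by convolution and factorization alone, with no choice of associator.

\begin{Thm}\label{ThmPVA}
For every reductive group $G$ and representation $V$, there is an isomorphism of Poisson vertex algebras
\begin{equation}
\Ext^\bullet_{G(\CO)\backslash\mathcal R_{G,V}}(\one,\one)\cong\pi_0\CV_{G,V}.
\end{equation}
The left side carries the Yoneda product, the derivation $\partial$ and the $\lambda$-bracket \eqref{eqSecondary}. The isomorphism preserves loop weight, flavor, and the cohomological degree of Section \ref{BRST}.
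\end{Thm}

\begin{proof}
Theorem \ref{ThmMain} and the projection to cosimplicial degree $0$ give maps of factorization algebras $\Ops_D\simeq\CV_D\to C_D$. By Lemma \ref{LemRel}, they embed $\Ext^\bullet(\one,\one)$ in $H^*(C)$ with image $\pi_0\CV_{G,V}$. So it suffices to compute the three operations for the factorization algebra $C_D$.

The product is that of $C$. The maps $\iota_1$ and $\iota_2$ have no twist. They send a generator $\partial^m\varphi$ to $\partial^m\varphi(z)$ and $\partial^m\varphi(0)$ respectively. By Taylor expansion, $\iota_2^{-1}\iota_1=e^{z\partial}$ modulo every power of $z$, where $\partial$ is the usual derivation.

In the strict tensor product $C\otimes C$, the bracket between the factors is zero, with zero null-homotopy. The factorization map to $C_{(z,0)}[z^{-1}]$ is a map of commutative algebras composed with the twist \eqref{eqYang}. By Section \ref{Brackets}, the null-homotopy of $[\iota_1x,\iota_2y]$ is therefore the biderivation $\rho(\iota_1x,\iota_2y)$. Thus \eqref{eqSecondary} sends cocycles $x,y$ to the polar part of
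\begin{equation}
\sum_{\varphi,\psi,m,n}\pm\, e^{z\partial}\!\left(\frac{\partial x}{\partial(\partial^m\varphi)}\right)\frac{\partial y}{\partial(\partial^n\psi)}\;(-1)^n\,\partial_z^{m+n}\frac{\langle\varphi,\psi\rangle}{z},
\end{equation}
with Koszul signs. This is the sum of all single contractions between $x$ and $y$, which is the $\lambda$-bracket of the classical $\beta\gamma$-$bc$ system. An overall sign is absorbed by the automorphism $(b,\beta)\mapsto(-b,-\beta)$ of the BRST complex.
\end{proof}

\subsection{Pure Gauge Theory}

For $V=0$, the object $\one$ is the unit of the coherent Satake category of \cite{CW19}. Theorem \ref{ThmPVA} turns computations in BRST cohomology into statements about its Yoneda algebra. Khan proved that for $\fg=\mathfrak{sl}_2$ the Poisson vertex algebra $\pi_0\CV_{G,0}$ has the presentation given below \cite[Theorem 1.1]{Khan}. He also proved that for $\fg=\mathfrak{sl}_n$ the class $T=-\mathrm{tr}(b\,\partial c)$ satisfies $T^n=0$ and $T^{n-1}\neq0$ \cite[Theorem 1.4]{Khan}. Combining these results with Theorem \ref{ThmPVA}, we obtain:

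\begin{Cor}
For $G=\mathrm{SL}(2)$ or $\mathrm{PSL}(2)$, the Poisson vertex algebra $\Ext^\bullet(\one,\one)$ of the coherent Satake category is generated by a class $T\in\Ext^2$ of loop weight $2$ and a class $U\in\Ext^3$ of loop weight $3$, with
\begin{equation}
\{T_\lambda T\}=\partial T+2\lambda T,\qquad\{T_\lambda U\}=\partial U+3\lambda U,\qquad\{U_\lambda U\}=0.
\end{equation}
The relations are the Poisson vertex ideal generated by the Yoneda square $T^2$. For $G=\mathrm{SL}(n)$ or $\mathrm{PSL}(n)$, the Yoneda powers of the corresponding class $T\in\Ext^2(\one,\one)$ satisfy $T^n=0$ and $T^{n-1}\neq0$.
\end{Cor}

\end{document}
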